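\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb R}
\newcommand\bT{\mathbb T}
\newcommand\bE{\mathbb E}
\newcommand\bH{\mathbb H}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\eps{\varepsilon}
\newcommand\mom[2]{[\![#1]\!]_{#2}}

\title{Optimal boundary behavior and H\"older regularity for nonlinear SPDEs with random coefficients driven by space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global existence and uniqueness for the equation
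$$u_t=au_{xx}+bu_x+cu+\xi|u|^{1+\lambda}\dot B,\qquad t>0,\ x\in(0,1),$$
with zero boundary data, in the whole range $\lambda\in[0,1/2]$. The coefficients are random and measurable in time, with $a\in C^{3/2+}_x$, $b\in C^{1/2+}_x$, and $c,\xi$ bounded. Let $\rho$ be the distance to the boundary. The initial datum is any function, or any signed measure if $\lambda<1/2$, that integrates $\rho$.

For positive times, $u/\rho$ has the parabolic modulus of continuity $\sqrt{r\log(1/r)}$ up to the boundary. In particular $u/\rho\in C^{1/4-\eps,1/2-\eps}_{t,x}$, with no loss depending on $\lambda$. Nontrivial nonnegative solutions are comparable to $\rho$. We also show that the modulus is exact, that the estimates fail for $a\in C^{3/2}_x$ and for $b\in C^{1/2}_x$, and that general measures cannot be allowed when $\lambda=1/2$.
\end{abstract}

\noindent\emph{MSC:} 60H15, 35R60.\quad
\emph{Keywords:} space-time white noise, random coefficients, boundary behavior, Hopf lemma, measure initial data.

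\section{Introduction}

This article concerns the solvability, and the regularity up to the boundary, of the Dirichlet problem
\begin{equation}\label{intro}
du=(au_{xx}+bu_x+cu)\,dt+\xi|u|^{1+\lambda}dB_t,\quad t>0,\ x\in I:=(0,1);\qquad u(0,\cdot)=u_0 .
\end{equation}
The noise $B_t$ is a cylindrical Brownian motion on $L_2(I)$, and $a,b,c,\xi$ are bounded predictable functions of $(\omega,t,x)$.

We first recall what is known. For the heat equation, Mueller \cite{Mu91} proved global existence when $\lambda<1/2$, and in \cite{Mu00} he proved explosion with positive probability when $\lambda>1/2$. Krylov \cite{Kr99} treated random coefficients on $\bR$ for $\lambda<1/2$. The case $\lambda=1/2$ was settled for bounded data by Salins \cite{Sa} on the circle. Salins and Zhang \cite{SZ} extended this to non-random self-adjoint operators in domains. For the Laplacian and noise coefficients of at most linear growth, derivatives at the boundary were studied in connection with Stefan problems \cite{ZS,HaKa}. Measure data were treated for Lipschitz nonlinearities in \cite{CD,CCL}. See also \cite{AGV} for a local theory with rough data.

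The closest work is that of Han and Kim \cite{HK}. They solved \eqref{intro} for $\lambda<1/2$, coefficients $a,b,c\in C^2_x$, and nonnegative $u_0$ in a weighted Sobolev space of continuous functions. Put $\rho(x)=x\wedge(1-x)$. For good data they obtained
\begin{equation}\label{HK}
\rho^{-1/2-\kappa}u\in C_{t,x}^{\frac14-\frac\kappa2-\eps,\frac12-\kappa-\eps}\quad(\lambda<\kappa<1/2),\qquad |u|\le N(\omega)\rho^{1-\eps}.
\end{equation}
The H\"older exponents in \eqref{HK} vanish as $\lambda\uparrow1/2$.

We show that neither this loss nor the loss in the decay occurs. For every $\lambda\in[0,1/2]$, on compact intervals of positive times,
$$\rho^{-1}u\in C^{\frac14-\eps,\frac12-\eps}_{t,x},\qquad\text{and}\qquad N(\omega)^{-1}\rho\le u\le N(\omega)\rho\quad\text{if }u_0\ge0,\ u_0\ne0.$$
We need only $a\in C_x^{3/2+\eps}$, $b\in C_x^{1/2+\eps}$, bounded $c$, and $\int\rho\,d|u_0|<\infty$. Here $u_0$ is a signed measure, assumed to have a density if $\lambda=1/2$. The precise statement, with the exact modulus of continuity, is Theorem \ref{main}.

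The range of $\lambda$ is optimal by \cite{Mu00}, and Theorem \ref{sharp} deals with the other restrictions. In particular, there are predictable perturbations of the Laplacian, with $a\to1$ in $C_x^{3/2}$ or $b\to0$ in $C_x^{1/2}$, along which $\sup u\to\infty$ in probability. One question is left open: we do not determine exactly which singular measures are admissible when $\lambda=1/2$.

Since the coefficients are random, the Green function is not adapted and cannot be used in stochastic integrals. For the regularity, we split the noise over dyadic shells around a point and apply deterministic estimates to each piece, in the spirit of perturbative proofs of Schauder estimates such as \cite{Wa}. For global existence, the difficulty is that the term $a_{xx}-b_x$ in the equation for the mass is only a distribution. We control it by pathwise duality and by Burkholder's one-sided inequality, which is used as in Scheutzow's stochastic Gronwall lemma \cite{Sc}. The passage from mass to supremum adapts Salins' counting argument \cite{Sa}, which we turn into a smoothing estimate. Strict positivity follows the scheme of Mueller \cite{Mu91b} and Shiga \cite{Sh}, with a barrier that reaches the boundary. The hyperbolic cosine weights, and the approximation used for nonnegativity, are as in \cite{HK}.

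The following notation is used throughout. We write $\|\cdot\|_p$ and $(\cdot,\cdot)$ for the norm of $L_p(I)$ and the pairing on $I$, and $\mom Yq:=(\bE|Y|^q)^{1/q}$. The space $C_0$ consists of the continuous functions on $\bar I$ that vanish at $0$ and $1$. Constants $N$ may always depend on the numbers $\delta_0,K,\nu$ of Assumption \ref{ass}. A random variable $Y$ is \emph{bounded in probability in terms of} some parameters if $P(Y>R)\le\pi(R)$, where $\pi(R)\to0$ as $R\to\infty$ and the function $\pi$ depends only on those parameters and on $\delta_0,K,\nu$.

\section{Main result}

We work on a complete probability space with a filtration $\cF_t$ satisfying the usual conditions. Write $dB_t=\sum_k\eta_k\,dW^k_t$, where $\eta_k=\sqrt2\sin k\pi x$ and the $W^k$ are independent $\cF_t$-Wiener processes. We study the slightly more general equation
\begin{equation}\label{eq}
du=Lu\,dt+\sigma(t,x,u)\,dB_t,\qquad Lu=au_{xx}+bu_x+cu=(au_x)_x+\beta u_x+cu,
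\end{equation}
where $\beta=b-a_x$.

\begin{assumption}\label{ass}
(i) The functions $a,\beta,c$ are predictable. For some $\delta_0,K>0$, $\nu\in(1/2,1)$ and all $\omega,t$,
$$a\ge\delta_0,\qquad |a(t,\cdot)|_{C^{0,1}(I)}+|\beta(t,\cdot)|_{C^\nu(I)}+\|c(t,\cdot)\|_\infty\le K.$$
(ii) The function $\sigma$ is predictable, $\sigma(t,x,0)=0$, and
$$|\sigma(t,x,u)-\sigma(t,x,v)|\le K(1+|u|+|v|)^\lambda|u-v|.$$
\end{assumption}

The bound in (i) holds if $a$, $b$, $c$ are bounded in $C^{1+\nu}$, $C^\nu$, $L_\infty$ respectively. Part (ii) holds for $\sigma=\xi|u|^{1+\lambda}$.

Let $\bT=\bR/2\mathbb Z$, with pairing $\langle\cdot,\cdot\rangle$. Let $H^\gamma_p$ be the Bessel potential space on $\bT$, and put $\bH^\gamma_p(T)=L_p((0,T);H^\gamma_p)$; this norm contains no expectation. Multiplication by a $C^\nu$ function is bounded in $H^\gamma_p$ for $|\gamma|<\nu$, and multiplication by $1_I$ is bounded in $H^\gamma_2$ for $|\gamma|<1/2$. Unless stated otherwise, solutions, data and test functions on $I$ are identified with their odd extensions to $\bT$. For $\phi\in C^2(\bar I)\cap C_0$ put
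$$L^*\phi=(a\phi')'-(\beta\phi)'+c\phi ,$$
where $(\beta\phi)'$ is the derivative of the even extension of $\beta\phi|_I$. Then $(u,L^*\phi):=\frac12\langle u,L^*\phi\rangle$ makes sense for $u\in H_2^\gamma$ with $\gamma>1-\nu$.

\begin{definition}\label{def}
Let $f$ be $C_0$-valued and $\cF_r$-measurable. A \emph{solution starting from $f$ at time $r$} is a continuous adapted $C_0$-valued process $u(t)$, $t\ge r$, with the following properties. For some $\gamma>1-\nu$ we have $u\in L_{2,loc}([r,\infty);H^\gamma_2)$ (a.s.), and for all $\phi\in C_c^\infty(I)$
\begin{equation}\label{weak}
(u(t),\phi)=(f,\phi)+\int_r^t(u,L^*\phi)\,dt'+\sum_k\int_r^t(\sigma(u)\eta_k,\phi)\,dW^k_{t'} .
\end{equation}
A \emph{solution on $(0,\infty)$} is a process which, for each $r>0$, is a solution starting from $u(r)$ at time $r$.
\end{definition}

\begin{remark}\label{test}
Equality \eqref{weak} extends to all $\phi\in C^2(\bar I)\cap C_0$. Indeed, obtain $\phi_n$ by cutting $\phi$ off at distance $1/n$ from $\partial I$. Then $\phi_n\to\phi$ in $H^1_2$. Moreover $(a(\phi-\phi_n)')'$ is bounded in $L_1$ and supported in $\{\rho\le2/n\}$, where $u$ is uniformly small.
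\end{remark}

Put $\psi(x)=x(1-x)$. The ratio $\psi/\rho$ is positive and Lipschitz on $\bar I$. For functions and signed Radon measures on $I$, put $\|\mu\|_*=\int_I\psi\,d|\mu|$. For random functions $f_n$ we write $f_n\rightharpoonup\mu$ if:
\begin{itemize}
\item $(f_n,\phi)\to\int\phi\,d\mu$ in probability for each $\phi\in C_c(I)$;
\item $\|f_n\|_*$ is bounded in probability, and $\lim_{r\downarrow0}\limsup_n\bE(1\wedge\|f_n1_{\rho<r}\|_*)=0$.
\end{itemize}
The last requirement excludes dipoles at $\partial I$, which destroy uniqueness even for the deterministic heat equation. Finally, for $z=(t,x)$ and $z'=(t',x')$, set
$$d(z,z')=|t-t'|^{1/2}\vee|x-x'|,\qquad \Theta(r)=\sqrt{r\log(e+1/r)},$$
$$|V|_{\Theta;[\eps,T]}=\sup_z|V(z)|+\sup_{z\ne z'}\frac{|V(z)-V(z')|}{\Theta(d(z,z'))},\qquad z,z'\in[\eps,T]\times I.$$

\begin{theorem}\label{main}
Let $0\le\lambda\le1/2$ and let Assumption \ref{ass} hold. Let $u_0$ be an $\cF_0$-measurable signed Radon measure on $I$ with $\|u_0\|_*<\infty$ (a.s.). If $\lambda=1/2$, suppose that $u_0$ has a density.

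(i) If $u_0$ has a density, then \eqref{eq} has a unique solution on $(0,\infty)$ such that $\|u(t)-u_0\|_*\to0$ in probability as $t\downarrow0$. This convergence holds almost surely. If $\lambda<1/2$, then \eqref{eq} has a unique solution on $(0,\infty)$ such that $u(t_n)\rightharpoonup u_0$ whenever $t_n\downarrow0$.

(ii) Almost surely, $|u/\psi|_{\Theta;[\eps,T]}<\infty$ for all $0<\eps<T$. If $\|u_0\|_*\le M$, this norm is bounded in probability in terms of $M,\eps,T$. If $|u_0/\psi|_{C^{1/2}(I)}\le M$, the same holds with $\eps=0$.

(iii) If $\bar u$ is the solution with another such datum $\bar u_0$, then
$$\bE\sup_{0<t\le T}\|u(t)-\bar u(t)\|_*^{1/2}\le N(T)\,\bE\|u_0-\bar u_0\|_*^{1/2}.$$

(iv) If $u_0\ge\bar u_0$, then $u\ge\bar u$. Moreover, almost surely on $\{u_0\ne\bar u_0\}$,
$$\inf_{[\eps,T]\times I}(u-\bar u)/\psi>0\qquad\text{for all }0<\eps<T.$$
\end{theorem}

\begin{remark}
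By (ii), $u(t,\cdot)$ is differentiable at the boundary, $u_x(\cdot,0)\in C^{1/4-\eps}_{loc}(0,\infty)$, and
$$u(t,x)=x\,u_x(t,0)+O\big(x^{3/2}\sqrt{\log(1/x)}\big)\quad\text{as }x\downarrow0,$$
locally uniformly in $t>0$. If $u_0\ge0$ and $u_0\neq0$, then (iv) with $\bar u=0$ gives $u_x(t,0)>0$ for all $t>0$ simultaneously.
\end{remark}

\begin{remark}
Let the coefficients be as in \cite{HK}, so that $\nu$ can be taken close to $1$. Let $\kappa\in(0,1/2)$, $p>6/(1-2\kappa)$, $0<\theta\le1+p(1/2+\kappa)$, and $u_0\in U^{1/2-\kappa}_{p,\theta}(I)$, in the notation of \cite{HK}. Solutions in $\mathfrak H^{1/2-\kappa}_{p,\theta,loc}(I,\infty)$ are H\"older continuous and vanish on $\partial I$, so they are solutions in our sense. Applying \cite[Theorem 4.1]{HK} to the truncations in Lemma \ref{cont} below, we see that our solution lies in this space. Hence the main theorem of \cite{HK} holds for all $\lambda\le1/2$, without its conditions $\kappa>\lambda$, $p>2\lambda\theta/(1-2\lambda)$ and $u_0\ge0$.
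\end{remark}

\begin{theorem}[Optimality]\label{sharp}
Let $\sigma=|u|^{1+\lambda}$ with $0\le\lambda\le1/2$.

(i) In Theorem \ref{main}, let $u_0\ge0$ and $u_0\ne0$ (a.s.). Then, almost surely, there is no open rectangle in $(0,\infty)\times I$ on which the modulus of continuity of $u$ with respect to $d$ is $o(\Theta)$.

(ii) Let $m\in\{1,2\}$. There are predictable functions $\vartheta_n$, each having bounded $x$-derivatives of all orders, such that
$$\sup_{\omega,t}|\vartheta_n(t,\cdot)|_{C^{m-1/2}(I)}\to0,$$
while the solutions $u_n$ for $L=D_x^2+\vartheta_nD_x^m$ and $u_0=\psi$ satisfy $\sup_{[0,T]\times I}u_n\to\infty$ in probability for every $T>0$.

(iii) Let $\lambda=1/2$ and $L=D_x^2$. If a non-random measure $u_0\ge0$ has an atom, there is no nonnegative solution on $(0,\infty)$ with $u(1/n)\rightharpoonup u_0$. The same is true for some compactly supported probability measure without atoms.
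\end{theorem}

\section{Auxiliary results}

Fix $s$ with $(1-\nu)\vee\frac38<s<\frac12$, and put $L=\Delta$ for $t<0$. Results stated with initial time $0$ also apply with a bounded stopping time as initial time, after shifting the filtration.

Besides $L$, which acts on odd distributions, we use the operator $\bar Lw=(aw_x)_x+\beta w_x+cw$ on $\bT$ in which $a,\beta,c$ are all extended evenly. Its adjoint is $\bar L^*w=(aw_x)_x-(\beta w)_x+cw$.

\begin{lemma}\label{det}
Fix $\omega$, $p\in\{2,8\}$ and $T\le2$. Suppose either that $A=L$, $1-\nu<\gamma\le1$ and all distributions are odd, or that $A=\bar L^*$ and $\gamma=2-s$. For $f\in\bH^{\gamma-2}_p(T)$, the problem $w_t=Aw+f$, $w(0)=0$, has a unique solution in $\bH^\gamma_p(T)$, and
\begin{equation}\label{mr}
\|w\|_{\bH^\gamma_p(T)}+\|w_t\|_{\bH^{\gamma-2}_p(T)}+T^{-\gamma/2}\|w\|_{\bH^0_p(T)}\le N(\gamma)\|f\|_{\bH^{\gamma-2}_p(T)}.
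\end{equation}
If $j\in\{0,1\}$ and $\gamma>j+3/p$, then $w$ is continuous and
\begin{equation}\label{emb}
\sup_{t\le T}|w(t)|_{C^j}\le N(\gamma)T^{(\gamma-j-3/p)/2}\|f\|_{\bH^{\gamma-2}_p(T)}.
\end{equation}
\end{lemma}

\begin{proof}
For $A_0w=(aw_x)_x$ with $a$ Lipschitz in $x$ and $|\gamma-1|<1$, unique solvability and the bound for the first two terms of \eqref{mr} are known. See \cite[Theorem 1.2]{AV}; the version on $\bR$ is \cite[Theorem 5.1]{Kr99} applied to a primitive of $w$. Since $a$ is even, $A_0$ preserves oddness.

In both cases $A-A_0$ is bounded from $H^{\gamma'}_p$ to $H_p^{\gamma-2}$ for some $\gamma'<\gamma$. In the first case, take $\gamma'\in(1-\nu,\gamma)$ and note that the even extension of $\beta\phi|_I$ has $H^{1-\gamma'}_{p'}$-norm at most $N\|\phi\|_{H^1_{p'}}$, where $p'=p/(p-1)$. In the second case, take $\gamma'=1-s$. Interpolation, Gronwall's inequality and the method of continuity now give the same result for $A$.

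The remaining bounds follow from the formula $w(t)=\int_0^te^{(t-r)\Delta}(w_r-w_{xx})\,dr$ by the Young and H\"older inequalities. Indeed, the norm of $e^{t\Delta}$ from $H^{\gamma-2}_p$ to $L_p$ is at most $Nt^{\gamma/2-1}$, and its norm from $H^{\gamma-2}_p$ to $C^j$ is at most $Nt^{(\gamma-j-1/p)/2-1}$.
\end{proof}

The cited theorems allow random coefficients, so $w$ is adapted when $f$ is.

Let $S(t,r)f$ be the usual weak solution of $h_t=Lh$, $h(r)=f$, with zero boundary values. We use the following classical facts \cite{Ar,LSU}. The comparison principle holds, $\|S(t,r)f\|_\infty\le e^{K(t-r)}\|f\|_\infty$, and $S(\cdot,r)f$ is continuous in $C_0$ if $f\in C_0$. The kernel $\Gamma(t,x;r,y)$ of $S$ is jointly continuous for $t>r$ and $x,y\in I$. It has a Gaussian upper bound, so that
\begin{equation}\label{nash}
\|S(t,r)f\|_\infty\le N_0(t-r)^{-1/2}\|f\|_1,\qquad\|S(t,r)f\|_2\le N_0(t-r)^{-1/4}\|f\|_1
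\end{equation}
for $t-r\le1$, with $N_0\geq1$. For $\phi\in C_c(I)$ we have $\int\Gamma(t,x;0,y)\phi(x)\,dx\to\phi(y)$ boundedly as $t\downarrow0$.

We shall also use the weights
$$\psi_k(x)=1-\frac{\cosh k(x-1/2)}{\cosh(k/2)},\qquad\text{which satisfy}\quad-\psi_k''\ge k|\psi_k'| .$$
Each $\psi_k$ is comparable to $\psi$, and $e^{Kt}\psi_k$ is a supersolution for large $k$. Hence
\begin{equation}\label{bar}
|S(t,r)f|\le N\psi\,\|f/\psi\|_\infty,\qquad t-r\le1.
\end{equation}

For predictable $g$ with $\bE\|g\|^2_{\bH^0_2(T)}<\infty$, put
$$Z(t)=\sum_k\int_0^te^{(t-r)\Delta}(g\eta_k)\,dW^k_r,\qquad \cG g=Z+w,$$
where $g\eta_k|_I$ is extended oddly and $w$ solves $w_t=Lw+(L-\Delta)Z$, $w(0)=0$. The next lemma shows that this is well defined. By Lemma \ref{det}, $\cG g$ is the unique solution of $dv=Lv\,dt+g\,dB_t$, $v(0)=0$. Up to any stopping time $\tau$ it coincides with $\cG(g1_{t\le\tau})$.

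\begin{lemma}\label{sto}
Let $T\le1$ and $G_q(t,x)=\mom{g(t,x)}q$. Then
\begin{equation}\label{L2}
\bE\|\cG g\|^2_{\bH^s_2(T)}+T^{-1/2}\,\bE\|\cG g\|^2_{\bH^0_2(T)}\le N\,\bE\|g\|^2_{\bH^0_2(T)}.
\end{equation}
If $q\ge8$ and $G_q\in L_8$, then $\cG g$ is continuous in $C_0$ and, with $N$ independent of $q$,
\begin{equation}\label{sup}
\mom{\,\sup_{t\le T}\|\cG g(t)\|_\infty}q\le N\sqrt q\,T^{1/16}\|G_q\|_{L_8((0,T)\times I)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma\in\{0,s\}$. The kernel $R_t$ of $(1-\Delta)^{\gamma/2}e^{t\Delta}$ satisfies $\|R_t\|^2_{L_2}\le Nt^{-\gamma-1/2}$. By the Burkholder--Davis--Gundy, Bessel and Minkowski inequalities,
$$\mom{(1-\Delta)^{\gamma/2}Z(t,x)}q^2\le Nq\,(R^2*G_q^2)(t,x),$$
where the convolution is in space and time. For $q\ge p\ge2$, the Minkowski and Young inequalities give
\begin{equation}\label{Z}
\mom{\,\|Z\|_{\bH^\gamma_p(T)}}q\le N\sqrt q\,T^{1/4-\gamma/2}\|G_q\|_{L_p((0,T)\times I)}.
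\end{equation}
The same proof works if $g\eta_k$ is extended by zero. Since $L-\Delta$ is bounded from $H^s_p$ to $H^{s-2}_p$, \eqref{Z} and \eqref{mr} give \eqref{L2}. Likewise, \eqref{Z} and \eqref{emb} give the bound \eqref{sup} for $w$.

For $Z$ we use the factorization formula of \cite{DKZ}:
$$Z(t)=N\int_0^t(t-r)^{s/2-1}e^{(t-r)\Delta}Y(r)\,dr.$$
Here $Y$ is defined like $Z$ with the extra factor $(t-r)^{-s/2}$. The argument above bounds $\mom{\|Y\|_{\bH^0_8(T)}}q$ by the right side of \eqref{Z} with $\gamma=s$ and $p=8$. H\"older's inequality gives continuity of $Z$ and $\sup|Z|\le NT^{s/2-3/16}\|Y\|_{\bH^0_8(T)}$. This proves \eqref{sup}.
\end{proof}

For $z_0=(t_0,x_0)$, let $Q_R=\{z\in\bR\times\bar I:d(z,z_0)<R\}$. Let $[\cdot]_{\alpha}$ denote the H\"older seminorm with respect to $d$.

\begin{lemma}\label{loc}
Let $R\le1$ and let $h\in L_{2,loc}(\bR;H^s_2)$ be odd and bounded. Suppose that $h_t=Lh$ on the union of $Q_R$ and its reflection in $x=0$. Then
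$$\sup_{Q_{R/4}}|h/\psi|+R^{3/4}[h/\psi]_{3/4;Q_{R/4}}\le\frac N{R+\rho(x_0)}\sup_{Q_R}|h|.$$
\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth cutoff, even in $x$ and supported in that union. Then
$$(\zeta h)_t-L(\zeta h)=-2(a\zeta_xh)_x+(\zeta_t+(a\zeta_x)_x-\beta\zeta_x)h\in L_2(\bR;H^{-1}_2).$$
Apply Lemma \ref{det}, with $\gamma=1$ for existence and $\gamma=s$ for uniqueness. It gives $\zeta h\in L_2(\bR;H^1_2)$. Thus, in the full box $|t-t_0|<R^2$, $|x-x_0|<R$, the odd extension of $h$ is a usual weak solution. The equation has a leading coefficient that is Lipschitz in $x$, and bounded lower order coefficients. The interior $W^{1,2}_p$ estimate and the parabolic embedding theorem \cite{Kr08,LSU}, with $p$ large, give on $Q_{R/2}$
$$R^{3/4}[h]_{3/4}+R\sup|h_x|+R^{7/4}[h_x]_{3/4}\le N\sup_{Q_R}|h|.$$
If $\rho(x_0)\ge R/2$, then $\psi$ is comparable to $R+\rho(x_0)$ on $Q_{R/4}$, and the claim follows. If $x_0<R/2$, use $h(t,x)/x=\int_0^1h_x(t,yx)\,dy$. The other endpoint is symmetric.
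\end{proof}

\begin{lemma}\label{bdry}
Let $q\ge8$ and $\mom{g(t,x)}q\le\psi^\theta(x)$. Put $v=\cG g$. The following hold on $[0,1]\times I$, with $N$ independent of $q$.

(i) If $\theta\in\{0,1/3,2/3\}$, then $\mom{v}q\le N\sqrt q\,\psi^{\theta+1/3}$.

(ii) If $\theta=1$, then $\mom{(v/\psi)(z_0)-(v/\psi)(z_1)}q\le N\sqrt{q\,d(z_0,z_1)}$.

(iii) For $F\in C^{1/2}(I)$ we have $[S(\cdot,0)(\psi F)/\psi]_{1/2}\le N|F|_{C^{1/2}}$.
\end{lemma}

\begin{proof}
Put $g=0$ for $t\notin[0,1]$. Fix $z_0$ and $r\in(0,1]$, and write $\rho_0=\rho(x_0)$ and $R_j=2^{j+2}r$. Let $A_0=Q_{2R_0}$ and $A_j=Q_{2R_j}\setminus Q_{R_j}$ for $j\ge1$. Then $v=\sum_jv_j$, where $v_j=\cG(g1_{A_j})$ is extended by zero to $t<0$. Among the indices $j\ge1$, only those with $R_j\le1$ contribute.

The set $A_j$ has measure at most $NR_j^3$ and occupies a time interval of length $8R_j^2$. Apply \eqref{sup} on this interval and the comparison principle after it. This gives
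\begin{equation}\label{shell}
\mom{\,\sup_{t\le2}\|v_j(t)\|_\infty}q\le N\sqrt q\,R_j^{1/2}(R_j+\rho_0)^\theta .
\end{equation}
For $j\ge1$, Lemma \ref{loc} applies to $v_j$ in $Q_{R_j}$ for almost every $\omega$.

(i) Take $r=\rho_0$. Then
$$\mom{v(z_0)}q\le N\sqrt q\Big(\rho_0^{\theta+1/2}+\rho_0\sum_{R_j\le1}R_j^{\theta-1/2}\Big)\le N\sqrt q\,\rho_0^{\theta+1/3}.$$

(ii) Take $r=d(z_0,z_1)$, and assume first that $r\le\rho_0/2$. Estimate $v_0/\psi$ at each of the two points by \eqref{shell}, and use Lemma \ref{loc} for the other terms. The increment is then bounded by
$$N\sqrt q\Big(r^{1/2}+\sum_{j\ge1}(r/R_j)^{3/4}R_j^{1/2}\Big)\le N\sqrt{qr}.$$
In general, move each point horizontally into $\{\rho\ge r/4\}$ by steps that multiply $\rho$ by $3/2$, the last step possibly being shorter. The bounds for these steps form a geometric series with sum at most $N\sqrt{qr}$. The two new points can be joined inside $\{\rho\ge r/4\}$ by $64$ steps of length at most $r/8$.

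(iii) Let $|F|_{C^{1/2}}\le1$, and put $f_j(x)=\psi(x)(F(x)-F(x_0))1_{A_j}(0,x)$. Extend $S(\cdot,0)f_j$ by zero to $t<0$. For $t\le2$ it is bounded by $NR_j^{1/2}(R_j+\rho_0)$, and for $j\ge1$ it solves the homogeneous equation in $Q_{R_j}$. Hence the argument of (ii) applies to these pieces. The remaining term $F(x_0)S(\cdot,0)\psi$ is bounded in $W^{1,2}_p$ for every $p<\infty$. Its quotient by $\psi$ therefore has bounded seminorm $[\cdot]_{3/4}$.
\end{proof}

\section{The case $\lambda=0$}

In this section Assumption \ref{ass}(i) holds, $\sigma(t,x,0)=0$, and $\sigma$ is Lipschitz in $u$ with a constant $K'$.

\begin{theorem}\label{lip}
For each $C_0$-valued $\cF_0$-measurable $u_0$ there is a unique solution starting from $u_0$. Uniqueness also holds up to any stopping time. Furthermore:

(i) If $\|u_0\|_\infty\le M$ and $\eps>0$, then $|u/\psi|_{\Theta;[\eps,T]}$ is bounded in probability in terms of $M,\eps,T,K'$. If $|u_0/\psi|_{C^{1/2}}\le M$, one can take $\eps=0$.

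(ii) If $|u_0|\le M\psi$ and $h\le1$, then
\begin{equation}\label{short}
\bE\sup_{t\le h}\|(u(t)-S(t,0)u_0)/\psi\|_\infty^{16}\le N(M,K')\,h^2.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} Multiplication by the indicator of an event in $\cF_0$ maps solutions to solutions. We may therefore assume $\|u_0\|_\infty\le M$. By Remark \ref{test} and Lemma \ref{det}, as long as $u$ stays bounded, the equation is equivalent to
\begin{equation}\label{mild}
u=S(\cdot,0)u_0+\cG\sigma(u).
\end{equation}
By \eqref{sup}, the right side is a contraction for the norm $\mom{\sup_{t\le T}\|u(t)\|_\infty}{16}$ when $T$ is small. Iteration and stopping give existence, uniqueness, and the bound $N(M,T,K')$ for this norm for every $T$.

\textbf{Step 2.} Let $|u_0|\le M\psi$. By \eqref{mild}, \eqref{bar} and three applications of Lemma \ref{bdry}(i), we have $\mom u{16}\le N\psi$ for $t\le1$. Lemma \ref{bdry}(ii) and Kolmogorov's criterion then give
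\begin{equation}\label{kol}
\bE\,[\cG\sigma(u)/\psi]_{1/4}^{16}\le N\quad\text{on }[0,1]\times I,
\end{equation}
because the parabolic dimension is $3$ and $1/2-3/16>1/4$. This implies \eqref{short}.

\textbf{Step 3.} By covering with overlapping time intervals, it suffices to prove (i) for $T=1$. By Lemma \ref{loc}, for $r<r'$,
\begin{equation}\label{free}
|S(\cdot,r)u(r)/\psi|_{\Theta;[r',1]}\le N(r'-r)\,\|u(r)\|_\infty ,
\end{equation}
where the constant depends on $r'-r$. Repeat Step 2 with \eqref{free} in place of \eqref{bar}, restarting \eqref{mild} slightly later at each application. This shows that $u/\psi$ is continuous on $[\eps/2,1]\times\bar I$, and that its supremum there has a bounded $16$th moment.

Now start \eqref{mild} at $\eps/2$, and stop $\sigma(u)$ when $\|u/\psi\|_\infty$ reaches a large level $R$. The stopped function $g$ satisfies $|g|\le K'R\psi$, so Lemma \ref{bdry}(ii) holds for all $q\ge8$. Hence the increments of $\cG g/\psi$ are sub-Gaussian with variance at most $N(K',R)\,d$. The parabolic grid of mesh $2^{-n}$ has at most $N8^n$ pairs of neighbors. By a union bound, the increments over these pairs are at most $Y\sqrt n\,2^{-n/2}$ for all $n\ge1$, where $\bE Y\le N(K',R)$. Chaining gives $\bE|\cG g/\psi|_{\Theta;[0,1]}\le N(K',R)$. Together with \eqref{free}, this proves (i) for $\eps>0$.

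For $\eps=0$, argue in the same way from time $0$, using Step 2 and Lemma \ref{bdry}(iii).
\end{proof}

The difference of two solutions satisfies
\begin{equation}\label{lin}
dv=Lv\,dt+\xi v\,dB_t,\qquad v(0)=v_0\in C_0,
\end{equation}
with the bounded predictable function $\xi=(\sigma(u)-\sigma(\bar u))/(u-\bar u)$, where $0/0:=0$.

\begin{theorem}[Maximum principle and Hopf lemma]\label{hopf}
Let $v$ solve \eqref{lin} with bounded predictable $\xi$ and $v_0\ge0$. Then $v\ge0$. Almost surely on $\{v_0\ne0\}$, we have $\inf_{[\eps,T]\times I}v/\psi>0$ for all $0<\eps<T$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Nonnegativity. We may assume that $v_0$ is bounded. Let $v_n$ be the variational solution of \eqref{lin} with the noise restricted to $k\le n$, and let $\cG_n$ be the corresponding operator. It\^o's formula for $\|v_n^-\|_2^2$ and Gronwall's inequality give $v_n\ge0$; see \cite[Theorem 1.1]{Kr07}.

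By the proof of Lemma \ref{sto}, $\cG_n$ satisfies \eqref{L2} uniformly in $n$. Also $(\cG-\cG_n)g\to0$ in the norms of \eqref{L2}, since its squared norm is controlled by the tail of a convergent series. We have
$$v-v_n=\cG_n(\xi(v-v_n))+(\cG-\cG_n)(\xi v).$$
Hence $v_n\to v$ in $L_2$ on a time interval whose length does not depend on $v_0$. Iteration gives $v\ge0$.

\textbf{Step 2.} A barrier. Put $\varphi=e^{m\psi}-1$. For large $m$ we have $a\varphi''+b\varphi'\ge0$ near $\partial I$, and therefore $L\varphi\ge-N\varphi$ in $I$. The event $\{v_0\ne0\}$ is a countable union of events of the form $\{nv_0\ge\varphi\text{ on }[x_0-r_0,x_0+r_0]\}$. By linearity it suffices to work on one of them, with $n=1$.

Take a nondecreasing $F\in C^2(\bR)$ with $F(y)=(y^+)^3$ for $y\le1/2$ and $F(y)=1$ for $y\ge1$. For $h<r_0^2$ and $r\ge r_0$, set
$$F_r(x)=F\Big(\frac{r-|x-x_0|}{\sqrt h}\Big),\qquad\Phi(t,x)=e^{-\Lambda t/h}\varphi(x)F_{r+2t/\sqrt h}(x).$$
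Note that $F_r=1$ near $x_0$. We have $\varphi'F_r'\ge0$ except between $x_0$ and $1/2$, and there $|\varphi'|\le N(x_0)\varphi$. It follows that
$$L\Phi-\Phi_t\ge h^{-1}e^{-\Lambda t/h}\varphi\,\big(aF''-NF'+(\Lambda-N)F\big),$$
with $N$ independent of $h$ and $r$. For small $y$ we have $aF''\ge NF'$, and elsewhere $F$ is bounded below. So $\Phi$ is a subsolution for some $\Lambda$ independent of $h$, $r$ and the time origin.

\textbf{Step 3.} Put $t_i=ih$, $r_i=r_0+i\sqrt h$ and $\kappa=e^{-\Lambda}/2$. Let $v^i$ solve \eqref{lin} starting from $\varphi F_{r_i}$ at time $t_i$. By \eqref{short} and Step 2, outside an event in $\cF_{t_{i+1}}$ of probability at most $Nh^2$,
$$v^i(t)\ge\kappa\varphi\,\big(2F_{r_i+2(t-t_i)/\sqrt h}-1\big),\qquad t_i\le t\le t_{i+1}.$$
Since $v^i\ge0$ and $F_{r_i+2\sqrt h}=1$ on the support of $F_{r_{i+1}}$, this implies $v^i(t_{i+1})\ge\kappa\varphi F_{r_{i+1}}$.

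By Step 1 and induction, outside an event of probability at most $N(T+1)h$ we have $v\ge\kappa^iv^i$ on $[t_i,t_{i+1}]$ for all $t_i\le T$. If $t_i\ge2\sqrt h$, then $F_{r_i}=1$ on $I$, and so $v\ge\kappa^{i+1}\varphi$ on that interval. Letting $h\to0$ finishes the proof.
\end{proof}

\section{The case $\lambda\in(0,1/2]$}

The arguments of this section also cover $\lambda=0$. The point of the first lemma is that its constant does not depend on the size of $\xi$.

\begin{lemma}\label{mass}
Let $v$ solve \eqref{lin} with bounded predictable $\xi$. Then, with $N=N(T)$ independent of $\xi$,
\begin{align}
\bE\Big(\sup_{t\le T}\|v(t)\|_1+\|\xi v\|_{L_2((0,T)\times I)}\Big)^{1/2}&\le N\,\bE\|v_0\|_1^{1/2},\label{m1}\\
\bE\Big(\sup_{t\le T}\|v(t)\|_*+\int_0^T\|v(t)\|_1\,dt\Big)^{1/2}&\le N\,\bE\|v_0\|_*^{1/2}.\label{m2}
\end{align}
\end{lemma}

\begin{proof}
By linearity and localization, we may assume that $v_0$ is bounded and nonnegative. Then $v\ge0$. In this proof, $V=\psi_kv$ and $g=\psi_k\xi v$ are extended to $\bT$ \emph{by zero}. Remark \ref{test} allows the test functions $\psi_k\phi$ with $\phi\in C^\infty(\bT)$. It gives $dV=(\bar LV+f)\,dt+g\,dB_t$, where
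$$\langle f,\phi\rangle=\big(v,\ a\psi_k''\phi+\psi_k'(2a\phi'+(a_x-\beta)\phi)\big).$$
Let $Z$ be the heat stochastic convolution of $g$. Then $M_t:=\langle Z(t),1\rangle$ is a square integrable martingale with $\langle M\rangle_t=\int_0^t\|g\|_2^2\,dr$. For almost every $\omega$, the function $w=V-Z$ satisfies
$$w_t=\bar Lw+(\bar L-\Delta)Z+f,\qquad w\in\bH^s_2(1),\quad w_t\in\bH^{s-2}_2(1).$$

Fix such an $\omega$ and $t\le T_0\le1$. Solve $-\phi_r=\bar L^*\phi$ on $(0,t)$ with $\phi(t)=1$. To do so, apply Lemma \ref{det} in reversed time, with $p=8$, to $\phi-1$. The free term is $c-\beta_x$, which is bounded in $H^{-s}_8$. For small $T_0=T_0(\delta_0,K,\nu)$ we obtain
$$\|\phi\|_{\bH^{2-s}_2(t)}+\|\phi_r\|_{\bH^{-s}_2(t)}\le N,\qquad\sup_{r\le t}|\phi(r)-1|_{C^1}\le1/2.$$
Since $-\psi_k''\ge k|\psi_k'|$, it follows that $\langle f,\phi\rangle\le-\frac{\delta_0}4(v,|\psi_k''|)$ for $k\ge k_0(\delta_0,K)$.

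The spaces containing $w,w_t$ are dual to those containing $\phi_r,\phi$. So the deterministic product rule gives
$$\langle w(t),1\rangle=\langle V(0),\phi(0)\rangle+\int_0^t\langle(\bar L-\Delta)Z+f,\phi\rangle\,dr.$$
No stochastic integral involves $\phi$, so it does not matter that $\phi$ is not adapted. Consequently, for all $t\le T_0$,
\begin{equation}\label{path}
0\le(v(t),\psi_k)+\frac{\delta_0}4\int_0^t(v,|\psi_k''|)\,dr\le M_t+Y,\qquad Y:=2(v_0,\psi_k)+N\|Z\|_{\bH^s_2(T_0)}.
\end{equation}

For a continuous local martingale starting at zero, Burkholder's inequality states that $\bE(\sup M)^{1/2}\le N\bE(-\inf M)^{1/2}$; see \cite{Bu} and \cite[Proposition 1]{Sc}. By \eqref{path}, $-M\le Y$ on $[0,T_0]$. Therefore
\begin{equation}\label{burk}
\bE\langle M\rangle_{T_0}^{1/4}\le N\bE\sup_{t\le T_0}|M_t|^{1/2}\le N\bE Y^{1/2}.
\end{equation}
On the other hand, \eqref{Z} gives $\bE\|Z\|^2_{\bH^s_2(\tau)}\le NT_0^{1/2-s}\bE\langle M\rangle_\tau$ for every stopping time $\tau\le T_0$. Lenglart's inequality \cite[Proposition IV.4.7]{RY} transfers such a domination to powers less than one. Hence
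$$\bE Y^{1/2}\le N\bE(v_0,\psi_k)^{1/2}+NT_0^{(1-2s)/8}\,\bE\langle M\rangle^{1/4}_{T_0}.$$
After decreasing $T_0$, the last term is absorbed in \eqref{burk}. Returning to \eqref{path} and iterating in time, we get
$$\bE\Big(\sup_{t\le T}(v,\psi_k)+\int_0^T(v,|\psi_k''|)\,dt+\|\psi_k\xi v\|_{L_2((0,T)\times I)}\Big)^{1/2}\le N\bE(v_0,\psi_k)^{1/2},$$
uniformly in $k\ge k_0$. Taking $k=k_0$ gives \eqref{m2}, and letting $k\to\infty$ gives \eqref{m1}.
\end{proof}

\begin{lemma}\label{smooth}
Let Assumption \ref{ass} hold with $\lambda\le1/2$, and let $\sigma$ be Lipschitz in $u$. Let $u$ start from $u_0\in C_0$ with $\|u_0\|_1\le M$, and put $t_0=(1+\|u_0\|_\infty)^{-2}$. Then
$$\sup_{t\le T}\,(t+t_0)^{1/2}\|u(t)\|_\infty$$
is bounded in probability in terms of $M$ and $T$ only.
\end{lemma}

\begin{proof}
Put $g=\sigma(u)$. For $m>M\vee1$, let
$$\tau=T\wedge\inf\{t:\|u(t)\|_1+\|g\|_{L_2((0,t)\times I)}\ge m\}.$$
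By \eqref{m1}, $P(\tau<T)\le N(M/m)^{1/2}$.

Put $H_*=4N_0m$, $\Lambda=e^K+1$, $\tau_0=0$ and $H_0=\lceil\|u_0\|_\infty\rceil\vee H_*$. Given $\tau_i$ and $H_i$, define
$$h_i=(H_*/H_i)^2,\qquad\tau_{i+1}=\tau\wedge(\tau_i+h_i)\wedge\inf\{t\ge\tau_i:\|u(t)\|_\infty\ge\Lambda H_i\}.$$
Call step $i$ \emph{bad} if $\|u(t)-S(t,\tau_i)u(\tau_i)\|_\infty>H_i/4$ for some $t\in[\tau_i,\tau_{i+1}]$, and \emph{good} otherwise. Put $H_{i+1}=\Lambda H_i$ after a bad step, and $H_{i+1}=(H_i/2)\vee H_*$ after a good one.

We claim that $\|u(\tau_i)\|_\infty\le H_i$ whenever $\tau_i<\tau$. This property is clearly preserved by a bad step. During a good step the level $\Lambda H_i$ is not reached. So if $\tau_{i+1}<\tau$, then $\tau_{i+1}=\tau_i+h_i$, and \eqref{nash} gives
$$\|u(\tau_{i+1})\|_\infty\le N_0mh_i^{-1/2}+H_i/4=H_i/2.$$
This proves the claim.

During step $i$ we have $|g|^8\le NH_i^9|g|^2$. The variable $H_i$ is $\cF_{\tau_i}$-measurable and takes countably many values. We may therefore apply \eqref{sup} with $q=8$ on each of its level sets, which gives
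$$P(\text{step $i$ is bad})\le N\,\bE\Big[H_i^{-8}h_i^{1/2}H_i^9\int_{\tau_i}^{\tau_{i+1}}\|g\|_2^2\,dt\Big]=NH_*\,\bE\int_{\tau_i}^{\tau_{i+1}}\|g\|_2^2\,dt.$$
Hence the number $\mathsf n$ of bad steps satisfies $\bE\mathsf n\le Nm^3$. In particular, the $h_i$ are almost surely bounded below, and $\tau_i=\tau$ for large $i$.

Finally, put $C=(T+1)H_*^2$ and $y_i=C\vee(\tau_i+t_0)H_i^2$, so that $y_0=C$. Since $h_iH_i^2\le C$, a good step gives $y_{i+1}\le C\vee\frac14(y_i+C)\le y_i$. A bad step gives $y_{i+1}\le2\Lambda^2y_i$. Therefore
$$\sup_{t\le\tau}\,(t+t_0)\|u(t)\|_\infty^2\le(2\Lambda^2)^{\mathsf n+1}C.$$
It remains to choose $m$ large and then apply Markov's inequality to $\mathsf n$.
\end{proof}

\begin{lemma}\label{cont}
Let Assumption \ref{ass} hold with $\lambda\le1/2$. For every $C_0$-valued $u_0$ there is a unique global solution starting from $u_0$. These solutions satisfy the conclusion of Lemma \ref{smooth} and assertions (ii)--(iv) of Theorem \ref{main}. Their differences satisfy \eqref{m1} and \eqref{m2}.
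\end{lemma}

\begin{proof}
The truncation $\sigma_n(u)=\sigma((-n)\vee u\wedge n)$ is Lipschitz, and it satisfies Assumption \ref{ass}(ii) with the same $K$. Let $u_n$ be the corresponding solution. By Theorem \ref{lip}, until $\|u_n\|_\infty$ reaches $n$, it agrees with $u_{n'}$ for $n'>n$ and with any solution of \eqref{eq}. By Lemma \ref{smooth} and localization, these hitting times tend to infinity. This proves existence and uniqueness.

On each bounded time interval, $u=u_n$ for all large $n$ (a.s.). So Lemmas \ref{mass} and \ref{smooth} and Theorem \ref{hopf} pass to the limit. In particular, (iii) and (iv) hold.

To prove (ii), let $\|u_0\|_*\le M$. By \eqref{m2}, for large $M'$ the stopping time $\inf\{t:\|u(t)\|_1\le M'\}$ is at most $\eps/4$ with probability close to one. Apply Lemma \ref{smooth} from this time. For large $n$, with probability close to one, $|u|<n$ on $[\eps/2,T]\times I$. Now apply Theorem \ref{lip}(i) to $\sigma_n$, starting from $u(\eps/2)1_{\|u(\eps/2)\|_\infty<n}$. The numbers $M'$ and $n$ depend only on $M,\eps,T$ and the probability required. For $\eps=0$, apply Lemma \ref{smooth} and Theorem \ref{lip}(i) from time $0$.
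\end{proof}

Multiplying by indicators in \eqref{m2}, we obtain for solutions starting from $f$ and $\bar f$ at time $r$, and all $\alpha,\alpha'>0$,
\begin{equation}\label{stab}
P\Big(\sup_{r\le t\le T}\|u(t)-\bar u(t)\|_*>\alpha\Big)\le P(\|f-\bar f\|_*>\alpha')+N(T)(\alpha'/\alpha)^{1/2}.
\end{equation}
Below the critical exponent, weak convergence of the data is enough.

\begin{lemma}\label{wk}
Let $\lambda<1/2$ and $0\le r_n\to0$. Let $u_n$ and $\bar u_n$ start at time $r_n$ from $C_0$-valued data $f_n$ and $\bar f_n$. If $f_n\rightharpoonup u_0$ and $\bar f_n\rightharpoonup u_0$, then $\sup_{[\eps,T]}\|u_n-\bar u_n\|_*\to0$ in probability for all $0<\eps<T$.
\end{lemma}

\begin{proof}
By \eqref{stab} and the definition of $\rightharpoonup$, we may multiply the data by a fixed cutoff in $C_c^\infty(I)$. After discarding events in $\cF_{r_n}$ of small probability, we may also assume that $\|f_n\|_1+\|\bar f_n\|_1\le M$, and that the data are bounded for each $n$. We still have $(f_n-\bar f_n,\phi)\to0$ in probability for $\phi\in C_c(I)$.

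Measure time from $r_n$. The difference $u_n-\bar u_n$ satisfies \eqref{lin} with some $\xi_n$. By Lemma \ref{smooth}, up to a stopping time, $\xi_n$ is bounded and $|\xi_n(t)|^2\le Rt^{-\lambda}$. If $R$ is large, this time is at least $1$ with probability close to one, uniformly in $n$. Set $\xi_n=0$ after this time, and let $v_n$ be the resulting solution of \eqref{lin}.

Summing \eqref{L2} over the intervals $(0,2^{-j}T_1)$, where $T_1\le1$, gives
$$\bE\int_0^{T_1}t^{-\lambda}\|\cG g\|_2^2\,dt\le N(\lambda)T_1^{1/2-\lambda}\,\bE\int_0^{T_1}\|g\|_2^2\,dt .$$
Take $g=\xi_nv_n$ and use \eqref{mild}. For small $T_1<\eps/2$, independent of $n$, we get
$$\bE\int_0^{T_1}t^{-\lambda}\|v_n\|_2^2\,dt\le4\,\bE\int_0^{T_1}t^{-\lambda}\|S(r_n+t,r_n)(f_n-\bar f_n)\|_2^2\,dt.$$
By \eqref{nash}, the last integrand is at most $NM^2t^{-\lambda-1/2}$, which is integrable. Every subsequence has a further subsequence along which $f_n-\bar f_n\to0$ weakly as measures (a.s.). Along it, the integrand tends to zero by the continuity and boundedness of $\Gamma$. So the right side tends to zero.

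Hence $\bE\|v_n(t_n)\|_2^2\to0$ for some non-random $t_n\le T_1$. Apply \eqref{stab} from time $r_n+t_n$, and then let $R\to\infty$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}

\textbf{Step 1.} Uniqueness. Compare two solutions from time $1/n$ on, and let $n\to\infty$. For the first notion of initial value use \eqref{stab}, and for the second use Lemma \ref{wk}.

\textbf{Step 2.} Existence. By localization, we may assume $\|u_0\|_*\le M$. Let $f_n$ be the convolution of $1_{\rho>1/n}u_0$ with a nonnegative even mollifier of radius $1/(2n)$. This operation is linear and preserves order. Since $\psi$ is concave,
$$\|f_n\|_*\le\|u_0\|_*,\qquad\|f_n1_{\rho<r}\|_*\le\|1_{\rho<2r}u_0\|_* .$$
Thus $f_n\rightharpoonup u_0$. If $u_0$ has a density, then also $\|f_n-u_0\|_*\to0$.

Let $u_n$ be the solution starting from $f_n$. If $u_0$ has a density, \eqref{stab} shows that $u_n$ is Cauchy in probability in $C([0,T];L_1(\psi\,dx))$. If $\lambda<1/2$, Lemma \ref{wk} gives the same on every $[\eps,T]$. Call the limit $u$.

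By Lemma \ref{cont}, the Arzel\`a--Ascoli theorem and Fatou's lemma, $u$ satisfies (iii), and (ii) for $\eps>0$. In particular $u(r)\in C_0$ for $r>0$. By \eqref{stab}, $u$ agrees after time $r$ with the solution starting from $u(r)$. So $u$ is a solution on $(0,\infty)$. If $u_0$ has a density, the initial condition holds by construction. The case $\eps=0$ of (ii) is contained in Lemma \ref{cont}.

\textbf{Step 3.} The initial condition for measures. Let $\lambda<1/2$. Take $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$, and let $u^\chi$ be the limit of the solutions $u_n^\chi$ starting from $\chi f_n$. By \eqref{stab}, $\sup_{0<t\le1}\|u-u^\chi\|_*\to0$ in probability as $\{\chi=1\}$ exhausts $I$. It therefore suffices to show that $u^\chi(t)\rightharpoonup\chi u_0$ as $t\downarrow0$.

By \eqref{m1}, $\sup_{0<t\le1}\|u^\chi(t)\|_1<\infty$. This gives the two conditions on $\|\cdot\|_*$, and it allows us to consider only $\phi\in C_c^\infty(I)$. By \eqref{m1} and Lemma \ref{smooth}, we have $\|\sigma(u_n^\chi(t))\|_2^2\le Rt^{-\lambda-1/2}$ up to a stopping time. For large $R$, this time is at least $1$ with probability close to one, uniformly in $n$. Let $g_n$ be $\sigma(u_n^\chi)$ cut off at this time. The weak formulation and \eqref{L2} give
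$$\bE(\cG g_n(t),\phi)^2\le N(\phi,\lambda)\,R\,t^{1/2-\lambda}.$$
By the properties of $\Gamma$, we also have $\lim_{t\downarrow0}\lim_n(S(t,0)(\chi f_n),\phi)=\int\chi\phi\,du_0$. In view of \eqref{mild}, $(u^\chi(t),\phi)\to\int\chi\phi\,du_0$ in probability.

\textbf{Step 4.} Comparison. If $u_0\ge\bar u_0$, then $u_n\ge\bar u_n$, and so $u\ge\bar u$. Almost surely on $\{u_0\ne\bar u_0\}$, the initial conditions force $u(1/j)\ne\bar u(1/j)$ for infinitely many $j$. Applying Lemma \ref{cont} from these times proves (iv). \qed

\section{Optimality}

\noindent\textbf{Proof of Theorem \ref{sharp}(i).}
By Theorem \ref{main}(iv), $u>0$. So it suffices to fix $\kappa>0$ and a rectangle $Q=[t_1,t_2]\times[x_0-r_0,x_0+r_0]$, and to argue on the event that $\sigma^2(u)\ge\kappa$ on $Q$. Let $\mathsf m(r)$ be the modulus of continuity of $u$ on $Q$.

Take $\phi\in C_c^\infty(-1,1)$ with $\int\phi^2=1$, and put $\phi_r(x)=\phi((x-x_0)/r)$ for $r<r_0$. Let $M^r$ be the local martingale in \eqref{weak} for $\phi_r$, started at $t_1$. Then $d\langle M^r\rangle\ge\kappa r\,dt$ on $[t_1,t_2]$. The function $(a\phi_r')'$ has mean zero and $L_1$-norm at most $N/r$, and $\|\beta\phi_r\|_{H^{1-s}_2}\le Nr^{s-1/2}$. Since $\sup_{[t_1,t_2]}\|u\|_{H^s_2}<\infty$, equality \eqref{weak} gives
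$$|M^r_t-M^r_{t'}|\le Nr\,\mathsf m(r)+N(\omega)r^{3/2+s},\qquad t,t'\in[t_1,t_2],\quad|t-t'|\le r^2.$$

Represent $M^r$ as a time-changed Brownian motion, and put $n=\lfloor(t_2-t_1)r^{-2}\rfloor$. Consider the first $n$ increments of this Brownian motion over consecutive intervals of length $\kappa r^3$. Each is an increment of $M^r$ over a time at most $r^2$. With probability tending to one as $r\to0$, one of them exceeds $(\kappa r^3\log n)^{1/2}$. Hence $\limsup_{r\to0}\mathsf m(r)/\Theta(r)>0$ almost surely on our event. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{sharp}(ii).}
We choose the coefficient so that it converts the oscillations created by the noise into mass.

\textbf{Step 1.} Construction. Let $J=[1/4,3/4]$, and take $\chi\in C_c^\infty(-2,2)$ with $\chi^{(m)}=1$ on $[-1,1]$. Let $n$ be large. The sums below run over $n<l\le2n$, $j2^{-l}\in J$ and $i\in\{0,2\}$. Write $u=u_n$, and put
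$$\chi^k_{lj}(x)=\chi^{(k)}(2^lx-j),\qquad X^i_{lj}=(u,\chi^{m+i}_{lj}),$$
$$\vartheta_n=(-1)^mn^{-1/2}\sum2^{-l(m-1/2)}\epsilon^i_{lj}(t)\,\chi^i_{lj}.$$
Here $\epsilon^i_{lj}(t)=\operatorname{sgn}X^i_{lj}(kh)$ for $kh<t\le(k+1)h$, and $h=h_n$ is chosen below. Lemma \ref{cont} defines $\vartheta_n$ and $u\ge0$ successively on these intervals.

For fixed $l$ the supports have bounded overlap. So the $k$th derivative of the $l$th layer of $\vartheta_n$ is at most $Nn^{-1/2}2^{l(k-m+1/2)}$. Summing geometric series gives $|\vartheta_n|_{C^{m-1/2}}\le Nn^{-1/2}$.

Fix $R>1$ and $T$, and let $\tau=T\wedge\inf\{t:\|u(t)\|_\infty\ge R\}$. We must show that $P(\tau=T)\to0$. Suppose $R,T\le n$. Up to $\tau$, each $X=X^i_{lj}$ has drift and diffusion coefficients bounded in terms of $n$ alone. Also $0\le|X|-\epsilon X\le2|X(t)-X(kh)|$. We can therefore fix $h_n$, independent of $R$ and $T$, such that
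\begin{equation}\label{delay}
\bE\int_0^\tau\sum2^{l/2}\big(|X^i_{lj}|-\epsilon^i_{lj}X^i_{lj}\big)\,dt\le1.
\end{equation}
From now on $N$ may depend on $R$, $T$ and the test function, but not on $n$.

\textbf{Step 2.} Growth of mass. Let $0\le\phi\in C^\infty(\bar I)\cap C_0$. We have $L^*\phi=\phi''+(-1)^m(\vartheta_n\phi)^{(m)}$. In the term with indices $l,j$, replacing $\phi$ by $\phi(j2^{-l})$ causes an error of $L_1$-norm at most $N2^{-3l/2}$. These errors have a bounded sum. Hence, by \eqref{weak} and \eqref{delay}, for $t\le\tau$,
\begin{equation}\label{gain}
(u(t),\phi)=(\psi,\phi)+n^{-1/2}\int_0^t\sum2^{l/2}\phi(j2^{-l})|X^i_{lj}|\,dr+\mathcal E_t,
\end{equation}
where $\bE\sup_{t\le t_0\wedge\tau}|\mathcal E_t|\le N(t_0^{1/2}+n^{-1/2})$ for $t_0\le T$. Taking $\phi=\psi$ and $t=\tau$ yields
\begin{equation}\label{osc}
\bE\int_0^\tau\sum2^{l/2}|X^i_{lj}|\,dt\le N\sqrt n.
\end{equation}

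\textbf{Step 3.} Each scale controls the noise. Up to $\tau$, the drift of $X=X^0_{lj}$ is
$$4^lX^2_{lj}+(-1)^m\big(u,(\vartheta_n\chi^m_{lj})^{(m)}\big).$$
Since $n<l\le2n$, the second term is at most $N2^{-l}\sum_{k\le m}\|\vartheta_n^{(k)}\|_\infty2^{l(m-k)}\le N2^{l/4}$ in absolute value. The quadratic variation of $X$ has density $q_{lj}=\|\sigma(u)\chi^m_{lj}\|_2^2\le N2^{-l}$.

Put $\alpha=2^{-3l/2}$. Take a convex $F\in C^2(\bR)$ with $F\ge F(0)=0$, $|F'|\le2\alpha$, and $F''\ge1$ on $[-\alpha,\alpha]$. It\^o's formula for $F(X)$ gives
$$\bE\int_0^\tau q_{lj}1_{|X|\le\alpha}\,dt\le N2^{l/2}\,\bE\int_0^\tau|X^2_{lj}|\,dt+N2^{-5l/4}.$$
Also $q_{lj}1_{|X|>\alpha}\le N2^{l/2}|X|$. For each $l$ we have $\sum_jq_{lj}\ge\int_Ju^{2+2\lambda}dx$. Summing over $j$ and the $n$ values of $l$, and using \eqref{osc}, we obtain
\begin{equation}\label{small}
\bE\int_0^\tau\!\int_Ju^{2+2\lambda}\,dx\,dt\le Nn^{-1/2}.
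\end{equation}

\textbf{Step 4.} Take in \eqref{gain} a nonzero $\phi\ge0$ supported in $J$. Suppose that $\tau=T$ and $\sup_{t\le t_0}|\mathcal E_t|\le(\psi,\phi)/2$. Then $(u,\phi)\ge(\psi,\phi)/2$ on $[0,t_0]$, so the double integral in \eqref{small} is at least $t_0/N$. Therefore
$$P(\tau=T)\le N\big(t_0^{1/2}+n^{-1/2}+n^{-1/2}t_0^{-1}\big).$$
With $t_0=n^{-1/3}$, the right side tends to zero. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{sharp}(iii).}
Suppose that $u\ge0$ is such a solution. On $[1/n,1]$, the process $e^{\pi^2t}(u(t),\sin\pi x)$ is a nonnegative local martingale, and its initial value is bounded in probability uniformly in $n$. By stopping, the same is true of its quadratic variation. Hence
$$\int_0^1\!\int_I\psi^2u^3\,dx\,dt<\infty\quad\text{(a.s.)}.$$

Let $0\le\zeta_n\le1$ be smooth functions supported in $[-t_n,t_n]\times J$, where $t_n\to0$ and $J\subset I$ is compact. Suppose that $(\partial_t+D_x^2)\zeta_n$ is bounded in $L_{3/2}$. The equation and the initial condition give
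$$-\int\zeta_n(0,x)\,u_0(dx)=\int_0^{t_n}(u,(\partial_t+D^2_x)\zeta_n)\,dt+\sum_k\int_0^{t_n}(u^{3/2}\eta_k,\zeta_n)\,dW^k_t.$$
The first term on the right tends to zero by H\"older's inequality. The second tends to zero in probability because its quadratic variation does. Thus $\int\zeta_n(0,x)\,u_0(dx)\to0$.

Take a smooth $\zeta$ with $0\le\zeta\le1$, supported in $(-1,1)^2$ and equal to $1$ on $[-1/2,1/2]^2$. Put $\zeta^{y,r}(t,x)=\zeta(t/r^2,(x-y)/r)$. The $L_{3/2}$-norm of $(\partial_t+D^2_x)\zeta^{y,r}$ does not depend on $r$. Letting $r\to0$, we conclude that $u_0(\{y\})=0$.

For the last assertion, start from $[1/4,3/4]$ and $\ell_0=1/2$. At stage $n$, keep in each interval the two end subintervals of length $\ell_n=2^{-4^n-3}\ell_{n-1}$. Let $E$ be the resulting Cantor set. Put
$$\zeta_n=4^{-n}\sum_y\sum_{j=1}^{4^n}\zeta^{y,\,2^{-j-2}\ell_{n-1}},$$
where $y$ runs over the centers of the $2^n$ intervals of stage $n$. Then $0\le\zeta_n\le1$, and $\zeta_n(0,\cdot)=1$ on $E$. The derivatives of the $8^n$ summands have disjoint supports, so
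$$\|(\partial_t+D_x^2)\zeta_n\|_{L_{3/2}}\le N4^{-n}8^{2n/3}=N.$$
Hence $u_0(E)=0$. The Cantor measure on $E$ therefore admits no nonnegative solution. \qed

\end{document}
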